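\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\D}{\mathbf D}
\renewcommand{\H}{\mathrm H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\inv}{[\Sigma^{-1}]}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
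\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\title{Smith theory for Donaldson--Thomas sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Smith bounds the mod $\ell$ cohomology of the fixed locus of an $\ell$-group by that of the ambient space. We prove such a theorem for Donaldson--Thomas perverse sheaves. For $\ell$ odd, the Smith restriction of the Donaldson--Thomas sheaf of an oriented quasi-projective d-critical scheme is the Donaldson--Thomas sheaf of the fixed locus. For quotient stacks this gives an analogue of the integral identity with $\mathbf G_m$ replaced by $\mu_\ell$. As an application, the $\mathrm{SL}_2(\C)$ Floer cohomology of a closed $3$-manifold satisfies a Smith inequality under regular covers of $\ell$-power degree. The proof rests on a splitting principle which reduces d-critical loci to global critical loci once $2$ is inverted. For $\ell=2$ the Smith inequality fails.
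\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Concentration for Donaldson--Thomas sheaves}

Let $\Lambda$ be a field, and let $X$ be a quasi-projective complex scheme with an oriented d-critical structure \cite{Joyce}. For example, $X$ may be the classical truncation of an oriented $(-1)$-shifted symplectic derived scheme \cite{BBJ}. Locally $X$ is the critical locus of a function, and the local sheaves of vanishing cycles glue to the \emph{Donaldson--Thomas sheaf} $\phi_X$ \cite{BBDJS}.

Suppose that a diagonalizable group $G$ acts on $X$, preserving these structures, with fixed locus $i:Z\to X$. Let $\Sigma$ be the set of nontrivial characters of $G$, and let $L_\Sigma:\D^G(-)\to\D^G(-)\inv$ be the functor that inverts their first Chern classes. Khan and Ravi \cite[Thm.~A]{KR} showed that $i_*$ becomes an equivalence after this localization. Hence $L_\Sigma\phi_X$ is determined by
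\[ i^{!*}\phi_X:=L_\Sigma\, i^*\phi_X\in\D^G(Z)\inv. \]
For $G=\mu_\ell$ and $\Lambda=\F_\ell$, this object is the Smith restriction of $\phi_X$ in the sense of Treumann \cite{Treumann} (see \cite[\S4]{KR}).

The fixed locus inherits a d-critical structure. If $G$ has no character of order two, it also inherits an orientation (\S\ref{ssec:fixed}). The parity $I_a\in\{0,1\}$ of $\dim T_zX-\dim T_zZ$ is constant on each connected component $Z_a$ of $Z$. Our main result is the following (see Theorem~\ref{thm:main} and Corollary~\ref{cor:coh}):

\begin{thmX}[Concentration]\label{thmA}
Suppose that $2$ is invertible in $\Lambda$ and that $G$ has no character of order two. Then there are isomorphisms
\begin{enumerate}[label=\rm(\roman*)]
\item $i^{!*}\phi_X\simeq\bigoplus_a L_\Sigma(\phi_{Z_a})[I_a]$ in $\D^G(Z)\inv$;
\item $\H^*_G(X;\phi_X)\inv\simeq\bigoplus_a\H^{*+I_a}(Z_a;\phi_{Z_a})\otimes\H^*(BG)\inv$.
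\end{enumerate}
\end{thmX}

The new case is $G=\mu_\ell^r$ with $\Lambda=\F_\ell$ and $\ell$ odd. Statements of this kind were known in the following situations:
\begin{enumerate}[label=(\alph*)]
\item \emph{Global critical loci.} If $X=\Crit(f)$ for an invariant function $f$, the theorem follows from the compatibility of $i^{!*}$ with vanishing cycles \cite[\S2.6]{KR}.
\item \emph{Tori.} The hyperbolic localization of $\phi_X$ was computed by Descombes \cite{Descombes} and by Kinjo--Park--Safronov \cite{KPS}. Concentration is deduced from this in \cite[Cor.~E]{KR}, without assuming quasi-projectivity.
\item \emph{Floer theory.} For involutions, Seidel--Smith \cite{SS} and Large \cite{Large} proved localization theorems in Lagrangian Floer cohomology, under hypotheses on the normal bundles. For $\mathbf Z/p$-actions see Bao--Lawson--Mak \cite{BLM}.
\end{enumerate}

By (a), Theorem~\ref{thmA}(i) is true locally on $Z$. The difficulty is to globalize it. In (b), the hyperbolic localization of $\phi_X$ is perverse up to shift, so that local isomorphisms can be glued as soon as they agree on overlaps. A finite group has no attractors, and the category $\D^G(Z)\inv$ is $2$-periodic, so this argument is not available. In fact the local statement need not globalize: it holds for $\ell=2$, where the global one fails.

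\subsection*{Smith inequalities}

Theorem~\ref{thmA} gives (see Corollary~\ref{cor:smith}):

\begin{corX}[Smith inequality]\label{corB}
Let $\ell$ be an odd prime and $\Lambda=\F_\ell$. If a finite $\ell$-group $\Gamma$ acts on an oriented quasi-projective d-critical scheme $X$, then
\[ \dim\H^*(X^\Gamma;\phi_{X^\Gamma})\le\dim\H^*(X;\phi_X), \]
and likewise for cohomology with compact supports.
\end{corX}

Here $X^\Gamma$ carries the induced orientation. If $X$ is orientable, an equivariant orientation always exists (Remark~\ref{rem:equivor}). Thus the corollary applies, for instance, to moduli of stable pairs on a projective Calabi--Yau threefold with a volume-preserving action of $\Gamma$ fixing the curve class; these are orientable by \cite[\S6]{NO}.

With $\F_2$-coefficients no orientation is needed to define $\phi_X$. Example~\ref{ex:two} is a projective d-critical scheme with an involution, for which $\H^*(X;\phi_X)=0$ and the fixed locus is $\mathbf P^1$.

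\subsection*{Stacks}

Let $\cX=[X/K]$ be an oriented d-critical stack, where $K$ is a linear algebraic group acting linearly on a quasi-projective scheme $X$. Every stack of finite type with affine stabilizers and the resolution property is a quotient of this kind \cite{Totaro,Gross}. The mapping stack $\cZ=\mathrm{Map}(B\mu_\ell,\cX)$ comes with a morphism $\ev:\cZ\times B\mu_\ell\to\cX$. For $\ell$ odd it inherits an oriented d-critical structure and a locally constant parity $I$. Write $(-)^t$ for the Tate construction for $\mu_\ell$. Then we have (see Theorem~\ref{thm:stack}):

\begin{thmX}[Smith restriction on stacks]\label{thmC}
For $\ell$ odd and $\Lambda=\F_\ell$, there is an isomorphism of $\Lambda^t$-modules in $\D(\cZ)$
\[ (\ev^*\phi_\cX)^t\simeq\phi_\cZ[I]\otimes\Lambda^t. \]
\end{thmX}

This is the analogue for $B\mu_\ell$ of the integral identity of \cite{KPS}, which concerns $\mathrm{Map}(B\mathbf G_m,\cX)$.

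\subsection*{Floer cohomology of covers}

Abouzaid and Manolescu \cite{AM} defined the $\mathrm{SL}_2(\C)$ Floer cohomology $\mathrm{HP}^*(Y)$ of a closed oriented $3$-manifold as the cohomology of a Donaldson--Thomas sheaf on its variety of irreducible characters. We show (see Theorem~\ref{thm:floer}):

\begin{corX}[Covering spaces]\label{corD}
Let $\ell$ be an odd prime, and let $\widetilde Y\to Y$ be a regular cover of closed connected oriented $3$-manifolds whose degree is a power of $\ell$. Then
\[ \dim\mathrm{HP}^*(Y;\F_\ell)\le\dim\mathrm{HP}^*(\widetilde Y;\F_\ell). \]
\end{corX}

Inequalities of this type for monopole Floer homology were proved by Lidman and Manolescu \cite{LM}.

\subsection*{The splitting principle}

A d-critical scheme need not be a global critical locus. We replace it by one which is smooth over it, and from which morphisms of complexes descend. For trivial $G$, the statement is as follows (see Theorem~\ref{thm:split}):

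\begin{thmX}[Splitting principle]\label{thmE}
Let $X$ be a quasi-projective d-critical scheme, and suppose that $2$ is invertible in $\Lambda$. There is a smooth surjection $p:X'\to X$ of d-critical schemes, with connected fibres, such that $X'$ is a global critical locus and the unit $\mathrm{id}\to p_*p^*$ on $\D(X)$ admits a retraction.
\end{thmX}

The scheme $X'$ parametrizes a point of $X$ together with a critical chart around it. Its fibres over $X$ approximate $BO$, whose cohomology away from $2$ is generated by Chern classes, and these classes extend over $X'$. Related ideas appear in the work of Bouaziz--Grojnowski \cite{BG}, who found a Witt-theoretic obstruction to Darboux charts, and of Hennion--Holstein--Robalo \cite{HHR}, who study the stack of formal Darboux charts modulo quadratic bundles. We do not use their results.

The method needs quasi-projectivity, or a quotient presentation as in Theorem~\ref{thmC}, and does not reach arbitrary algebraic spaces. The isomorphisms we construct depend on choices.

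\subsection*{Conventions and notation}

Schemes are of finite type over $\C$. A $G$-scheme is \emph{quasi-projective} if it embeds equivariantly in the projective space of a representation. Sheaves are sheaves of $\Lambda$-vector spaces in the analytic topology, and $\D^G(X)=\D([X/G])$.

Outside \S\ref{ssec:two}, $2$ is invertible in $\Lambda$ and $G$ is a diagonalizable group with no character of order two. We write characters additively, and fix a subset $\Sigma_+\subset\Sigma$ containing exactly one of $\chi,-\chi$ for each $\chi\in\Sigma$. For a representation $V$ we write $V_\chi$ for its weight spaces and $V_\pm=\bigoplus_{\chi\in\pm\Sigma_+}V_\chi$.

In Sections~\ref{sec:setup}--\ref{sec:conc}, when $G$ is finite, we allow the d-critical structure and the orientation to be merely complex analytic. Functions and open subsets are then to be read analytically. This is needed in Section~\ref{sec:floer}.

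\section{D-critical setup}\label{sec:setup}

\subsection{Critical charts}

Let $(X,s)$ be a d-critical scheme, and let $X\subset U$ be a closed embedding in a smooth scheme, with ideal $J$. The section $s$ determines a section of $\mathcal O_U/J^2$, compatibly with morphisms between embeddings \cite[\S2.1]{Joyce}. A function $F$ on $U$ \emph{represents} $s$ if it lifts this section. In that case $F$ vanishes on $X^\red$ and $dF\in J\Omega_U$. Thus $X\subset\Crit(F)$, and the form $q_F=\frac12\partial^2F$ at $x\in X$ descends to $T_xU/T_xX$. The pair $(U,F)$ is a \emph{critical chart} if $X=\Crit(F)$. We use the same word for charts on open subsets of $X$.

\begin{lem}\label{lem:hess}
If $F$ represents $s$, then $X$ and $\Crit(F)$ coincide near $x$ if and only if $q_F$ is nondegenerate on $T_xU/T_xX$.
\end{lem}

\begin{proof}
The condition is necessary since $T_x\Crit(F)=\ker q_F$. Conversely, choose analytic coordinates $(\xi,\eta)$ such that the vectors $\partial_\eta$ span a complement to $T_xX$. The equations $\partial_\eta F=0$ define a submanifold $U_1\supset X$ with $T_xU_1=T_xX$, and $\Crit(F)=\Crit(F|_{U_1})$. The function $F|_{U_1}$ represents $s$. For an embedding with $\dim U_1=\dim T_xX$, every function representing $s$ defines a critical chart near $x$ \cite[Prop.~2.7]{Joyce}.
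\end{proof}

\subsection{Donaldson--Thomas sheaves}

We will use the following facts; see \cite[\S\S2.3--2.5]{Joyce}, \cite[Thm.~6.9]{BBDJS} and \cite[\S\S3--4]{BBBJ}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Locally, in the \'etale or analytic topology, any two critical charts embed in a third, and every embedding of charts has the form $(U,F)\subset(U\times\C^n,F+z_1^2+\dots+z_n^2)$.

\item\label{D2} There is a line bundle $K_X$ on $X^\red$, identified with $K_U^{\otimes2}$ in each chart. The isomorphism $K_X|_x\simeq(\det T_x^*X)^{\otimes 2}$ given by the discriminant of $q_F$ on $T_xU/T_xX$ does not depend on the chart.

\item\label{D3} An orientation is a square root $K_X^{1/2}$. It determines a perverse sheaf $\phi_X$, with a canonical isomorphism $\phi_X\simeq\phi_F(\Lambda_U[\dim U])\otimes P_U$ in each chart. Here $\phi_F$ is the perverse t-exact vanishing cycle functor, and $P_U$ is the sign local system of the $\mu_2$-torsor of isomorphisms $K_X^{1/2}\simeq K_U$ whose square is the one in \ref{D2}.

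\item\label{D4} Oriented d-critical structures pull back along a smooth morphism $p:X'\to X$ of relative dimension $d$, and $\phi_{X'}\simeq p^*\phi_X[d]$.
\end{enumerate}

These constructions are natural, and so they hold equivariantly for a group preserving $s$ and acting on the orientation.

\subsection{Fixed loci}\label{ssec:fixed}

Let $X$ be a quasi-projective $G$-scheme with an invariant d-critical structure, and let $Z=X^G$.

\begin{constr}\label{constr:FA}
Suppose that $X$ is affine. Choose an equivariant closed embedding in a representation $V$, and an equivariant map $g:V\to W$ to a representation whose components generate the ideal of $X$. Since $V$ is affine (and Stein), $s$ is represented by a function $f$ on $V$. By averaging we may take $f$ invariant.

Let $E$ be another representation and $A$ an invariant quadratic form on $W\oplus E$. Then
\[ F_A(v,y)=f(v)+A(g(v),y) \]
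is invariant and represents $s$ for the embedding $X\subset V\times E$. For $z\in Z$, put $N_z=V/T_zX$. The derivative of $g$ embeds $N_z$ in $W$, and on $N_z\oplus E$ we have
\begin{equation}\label{eq:hess}
q_{F_A}=q_f+A|_{N_z\oplus E}.
\end{equation}
In particular, every invariant quadratic form on $N_z\oplus E$ arises in this way, from an affine space of forms $A$.
\end{constr}

Each $z\in Z$ has an invariant affine neighbourhood. Taking $E=N_z^\vee$ and choosing $A$ so that \eqref{eq:hess} is nondegenerate, Lemma~\ref{lem:hess} provides an equivariant critical chart $(U,F)$ around $z$. The derivatives of $F$ in directions of nonzero weight vanish along $U^G$, so $\Crit(F)^G=\Crit(F|_{U^G})$. Hence $s|_Z$ is a d-critical structure, with charts $(U^G,F|_{U^G})$.

Since $q_F$ is invariant and nondegenerate on $T_zU/T_zX$, we have
\begin{equation}\label{eq:index}
\dim(T_zX)_\chi-\dim(T_zX)_{-\chi}=\dim(T_zU)_\chi-\dim(T_zU)_{-\chi}.
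\end{equation}
The left-hand side is therefore locally constant on $Z$, and so is the parity of $\dim T_zX-\dim T_zZ$.

\begin{prop}\label{prop:D}
There are a natural equivariant line bundle $D$ on $Z^\red$ and an isomorphism $\theta:K_Z\otimes D^{\otimes2}\to K_X|_{Z^\red}$ with the following description in each equivariant chart: $D\simeq\det(T_{U,+}\oplus T_{U,-})^\vee$, and $\theta$ is the tautological isomorphism multiplied by $(-1)^{\rk T_{U,+}}$.
\end{prop}

\begin{proof}
On $Z^\red\cap U$, the form $q_F$ defines a complex
\[ H_U=[\,T_{U,+}\to T_{U,-}^\vee\,] \]
in degrees $0$ and $1$. The line bundle in the statement is $(\det H_U)^{-1}$. The fibre of $H_U$ at $z$ has cohomology $(T_zX)_+$ and $(T_zX)_-^\vee$, which does not depend on the chart. This identifies the determinants for different charts pointwise, and the cocycle condition holds.

These identifications are regular. Indeed, by \ref{D1}, the complexes $[T_U\to T_U^\vee]$ of two charts are locally related by a chain map which induces the identity on the cohomology of every fibre. Over $Z^\red$, the weight-preserving component of this chain map has the same property. It therefore restricts to a quasi-isomorphism between the complexes $H_U$, whose determinant is the given identification. This defines $D$.

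That $\theta$ does not depend on the chart can be checked at a point $z$. The form on $T_zU/T_zX$ is the orthogonal sum of the corresponding form for $U^G$ and the hyperbolic form of a perfect pairing $b$ of rank $n=\rk T_{U,+}-\dim(T_zX)_+$. The latter has discriminant $(-1)^n\det(b)^2$. So when the fibres are expressed in terms of $T_zX$, using \ref{D2}, the map $\theta$ is multiplication by $(-1)^{\dim(T_zX)_+}$.
\end{proof}

\begin{defn}\label{defn:induced}
Given an equivariant orientation of $X$, the \emph{induced orientation} of $Z$ is $K_Z^{1/2}=K_X^{1/2}|_{Z^\red}\otimes D^{-1}$.
\end{defn}

By Proposition~\ref{prop:D}, in every equivariant chart we have
\begin{equation}\label{eq:P}
P_{U^G}\simeq P_U|_Z.
\end{equation}
The group $G$ acts on $K_Z^{1/2}$ through a character whose square is trivial, hence trivially. So the equivariant structure on $\phi_Z$ is the trivial one.

Call an equivariant morphism a \emph{parameter map} if it is locally, and equivariantly, the projection to $X$ from an open subset of $X\times B$, where $B$ is smooth with trivial action. The charts $U\times B$ show that the induced orientation commutes with pullback along parameter maps. In particular, it is equivariant for any algebraic group which commutes with $G$ and acts on the oriented d-critical scheme $X$.

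\section{The splitting principle}

\subsection{Homological sections}

For a smooth morphism $p:Z'\to Z$ of relative dimension $d$, the functor $p_\sharp=p_![2d]$ is left adjoint to $p^*$. It satisfies base change and the projection formula. In particular, the stalk of $p_\sharp\Lambda$ at $z$ is the complex of chains on $p^{-1}(z)$, even if $p$ is not a fibration.

\begin{defn}
A \emph{homological section} of $p$ is a section $\sigma:\Lambda_Z\to p_\sharp\Lambda_{Z'}$ of the counit.
\end{defn}

Applying $\mathcal Hom(-,\cF)$ to $\sigma$ gives a retraction of the unit $\cF\to p_*p^*\cF$, natural in $\cF$.

\begin{lem}\label{lem:descent}
Suppose that $p$ has connected fibres and a homological section, and let $G$ act trivially on $Z'$ and $Z$. Let $\cF_1,\cF_2\in\D^G(Z)$. For every morphism $\alpha':p^*\cF_1\to p^*\cF_2$, there is a morphism $\alpha:\cF_1\to\cF_2$ such that $\alpha_{p(z')}\simeq\alpha'_{z'}$ in $\D(BG)$ for all $z'\in Z'$.
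\end{lem}

\begin{proof}
Let $\alpha$ be the composite
\[ \cF_1\xrightarrow{1\otimes\sigma}\cF_1\otimes p_\sharp\Lambda\simeq p_\sharp p^*\cF_1\longrightarrow\cF_2, \]
where the last arrow is adjoint to $\alpha'$. The stalk $\sigma_z$ is a class of augmentation $1$ in $\H_0(p^{-1}(z))$. As the fibre is connected, this is the class of any of its points $z'$. The claim follows by base change.
\end{proof}

\begin{lem}\label{lem:LH}
Let $N\ge2\dim Z$. Suppose given finitely many classes $c_\lambda\in\H^{|\lambda|}(Z')$ with $|\lambda|\le N$, one of which is $1$, that restrict to a basis of $\H^{\le N}(p^{-1}(z))$ for every $z\in Z$. Then $p$ has a homological section.
\end{lem}

\begin{proof}
By adjunction, the classes define a morphism
\[ c:p_\sharp\Lambda\to\bigoplus_\lambda\Lambda[|\lambda|], \]
whose component at the class $1$ is the counit. On stalks we see that $c$ identifies the target with $\tau^{\ge-N}p_\sharp\Lambda$. The obstruction to lifting the inclusion of the summand indexed by $1$ lies in $\H^1(Z;\tau^{\le-N-1}p_\sharp\Lambda)$. This group vanishes, because $Z$ has cohomological dimension at most $2\dim Z$.
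\end{proof}

\subsection{Spaces of quadratic forms}

Let $S$ be a finite set of characters with $0\in S=-S$, and let $n\ge1$. Choose integers $e_\chi\ge n$ for $\chi\in S$, and put
\[ B=\prod_{\chi\in S}\Gr(e_\chi,\C^{e_\chi+n}),\qquad E=\bigoplus_{\chi\in S}E_\chi. \]
Here $G$ acts trivially on $B$, and with weight $\chi$ on the tautological bundle $E_\chi$. For a representation $N$ with weights in $S$, let $Q(N)$ be the space of pairs consisting of a point $b\in B$ and a nondegenerate invariant quadratic form on $N\oplus E_b$.

\begin{lem}\label{lem:forms}
Suppose that $\dim N_\chi+e_\chi=\dim N_{-\chi}+e_{-\chi}$ for all $\chi\in S$. Then $Q(N)$ is nonempty and connected. In degrees at most $2n$, its cohomology is the polynomial ring on the classes $c_{2j}(E_0)$ and $c_j(E_\chi)$, for $j\ge1$ and $\chi\in S\cap\Sigma_+$.
\end{lem}

\begin{proof}
First let $L$ and $R$ be vector spaces with $\dim R=\dim L+e$ and $e\ge n$. Let $\mathcal I(L,R)$ be the space of pairs consisting of $E'\in\Gr(e,\C^{e+n})$ and an isomorphism $L\oplus E'\simeq R$. To give such a pair is to give an injection $L\to R$, a complement $R'$ to its image, and an injection $R'\to\C^{e+n}$. These choices range over a $2e$-connected space, an affine space and a $2n$-connected space, respectively. Hence $\mathcal I(L,R)$ is $2n$-connected.

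Since $G$ has no character of order two, an invariant quadratic form consists of a form in weight $0$ and a pairing between the weights $\chi$ and $-\chi$ for each $\chi\in S\cap\Sigma_+$. Accordingly $Q(N)=Q_0\times\prod_\chi Q_\chi$.

The factor $Q_\chi$ is a fibre bundle over $\Gr(e_\chi,\C^{e_\chi+n})$ with fibre
\[ \mathcal I\bigl(N_{-\chi},(N_\chi\oplus E_{\chi,b})^\vee\bigr). \]
So in degrees at most $2n$ its cohomology is that of the Grassmannian, which is polynomial on the classes $c_j(E_\chi)$ in this range.

Put $m=\dim N_0+e_0$. The factor $Q_0$ is the quotient of $\mathcal I(N_0,\C^m)$ by the free action of $\mathrm O_m(\C)$, and the associated vector bundle is $N_0\oplus E_0$. So in degrees at most $2n$ its cohomology is that of $B\mathrm O_m$. As $2$ is invertible, the latter is the polynomial ring on the classes $c_{2j}$ with $2j\le m$. Since $m\ge n$, the claim follows from the K\"unneth formula.
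\end{proof}

\subsection{Global charts}

\begin{thm}[Equivariant splitting principle]\label{thm:split}
Let $X$ be a quasi-projective $G$-scheme with an invariant d-critical structure, and let $Z_a$ be a connected component of $X^G$. There is a parameter map $p:X'\to X$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $X'$ has a global equivariant critical chart $(U,F)$;
\item $U$ is an invariant open subset of a $G$-vector bundle of constant rank and weights, all nonzero, over a smooth scheme with trivial action;
\item the morphism $p^{-1}(Z_a)\to Z_a$ has connected fibres and a homological section.
\end{enumerate}
\end{thm}

\begin{proof}
We first reduce to the affine case, by Jouanolou's trick \cite{Jouanolou}. Let $\overline X$ be the closure of $X$ in an equivariant projective embedding. Twist the linearization so that $G$ acts trivially on $\mathcal O(1)|_{Z_a}$. For $z\in Z_a$, choose a homogeneous polynomial which vanishes on $\overline X\smallsetminus X$ but not at $z$. Its component of weight zero has the same properties.

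We thus find invariant polynomials $h_0,\dots,h_m$ of a common degree whose nonvanishing loci in $\overline X$ lie in $X$ and cover $Z_a$. They define an invariant affine morphism from a neighbourhood of $Z_a$ to $\mathbf P^m$. Pull back the affine variety of rank one projectors of $\C^{m+1}$, which is an $\mathbf A^m$-bundle over $\mathbf P^m$. The result is a parameter map $p_1:X_1\to X$ with $X_1$ affine, and over $Z_a$ it is a bundle of affine spaces.

In particular $p_1^{-1}(Z_a)$ is a connected component of $X_1^G$, and $p_{1\sharp}\Lambda\simeq\Lambda$ over $Z_a$. So property (iii) is preserved under composition with $p_1$, and we may assume that $X$ is affine.

Choose $V,W,g,f$ as in Construction~\ref{constr:FA}. Let $S$ consist of $0$ and the weights of $V\oplus V^\vee$, and let $n>\dim Z_a$. By \eqref{eq:index}, we can choose the integers $e_\chi\ge n$ so that $N_z$ satisfies the hypothesis of Lemma~\ref{lem:forms} for all $z\in Z_a$ at once.

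Let $\cA\to B$ be the vector bundle of invariant quadratic forms on $W\oplus E_b$, with trivial $G$-action. On the smooth scheme $\overline U=V\times(E\times_B\cA)$, consider the invariant function
\[ F(v,y,A)=f(v)+A(g(v),y). \]
The subscheme $X\times\cA\subset\overline U$ is defined by $g=y=0$, and $F-f$ lies in the square of its ideal. Hence $F$ represents the pullback of $s$ to $X\times\cA$.

Let $U\subset\overline U$ be the complement of the support of the ideal sheaf of $X\times\cA$ in $\Crit(F)$. This is an invariant open subset. Put $X'=U\cap(X\times\cA)$, and let $p$ be the projection to $X$. Then (i) holds by construction, and (ii) holds because $\overline U$ is a vector bundle over $\overline U{}^G$.

By Lemma~\ref{lem:hess}, a point $(z,A)$ with $z\in Z_a$ lies in $X'$ exactly when the form \eqref{eq:hess} on $N_z\oplus E_b$ is nondegenerate. Therefore $p^{-1}(z)$ is a bundle of affine spaces over $Q(N_z)$. By Lemma~\ref{lem:forms} it is connected, and the monomials of degree at most $2n$ in the classes $c_{2j}(E_0)$ and $c_j(E_\chi)$ restrict to a basis of its cohomology in that range. These classes are defined on $B$, and so on all of $p^{-1}(Z_a)$. Now (iii) follows from Lemma~\ref{lem:LH}.
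\end{proof}

For trivial $G$, applying this to each connected component of $X$ gives Theorem~\ref{thmE}.

\section{Concentration}\label{sec:conc}

\subsection{The restriction to the fixed locus}

Let $X$ be a quasi-projective $G$-scheme with an invariant d-critical structure and an equivariant orientation. Give $Z=X^G$ the induced orientation.

\begin{thm}\label{thm:main}
For each connected component $Z_a$ of $Z$, there are an integer $v\equiv I_a\pmod2$ and a morphism
\[ \alpha:\phi_X|_{Z_a}\to\phi_{Z_a}[v] \]
in $\D^G(Z_a)$ whose cone is annihilated by a product of first Chern classes of nontrivial characters. In particular,
\[ i^{!*}\phi_X\simeq\bigoplus_aL_\Sigma(\phi_{Z_a})[I_a]. \]
\end{thm}

\begin{proof}
Choose $p:X'\to X$ and $(U,F)$ as in Theorem~\ref{thm:split}, and write $Z'=p^{-1}(Z_a)$. Let $N$ be the representation of $G$ on the fibres of the vector bundle in (ii), and let $v=\dim N$. By \eqref{eq:index}, $v\equiv I_a\pmod2$.

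Write $\iota:U^G\to U$ for the inclusion and $j$ for that of the complement. Apply $\phi_F(-)[\dim U]\otimes P_U$ to the exact triangle
\[ j_!\Lambda\to\Lambda_U\to\iota_*\Lambda_{U^G}, \]
and restrict to $Z'$. Vanishing cycles commute with $\iota_*$. So by \ref{D3} and \eqref{eq:P}, the second arrow becomes a morphism $\phi_{X'}|_{Z'}\to\phi_{Z'}[v]$. Since $p$ is a parameter map, \ref{D4} turns this, after a shift, into a morphism
\[ \alpha':p^*(\phi_X|_{Z_a})\to p^*\phi_{Z_a}[v] \]
in $\D^G(Z')$.

The Euler class $e=e(N)\in\H^{2v}(BG)$ is a product of first Chern classes of nontrivial characters, and it restricts to zero on $[(N\smallsetminus0)/G]$. Hence it acts by zero on $j_!\Lambda$ over any open set on which the vector bundle is trivial. The functor $\phi_F$ commutes with the action of $\H^*(BG)$. It follows that $e$ acts by zero on every stalk of the cone of $\alpha'$, viewed as an object of $\D(BG)$.

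By Lemma~\ref{lem:descent}, there is a morphism $\alpha:\phi_X|_{Z_a}\to\phi_{Z_a}[v]$ with the same stalks as $\alpha'$. Its cone $C$ is bounded and constructible, and $e$ acts by zero on each of its stalks.

Choose a triangulation of $Z_a$ such that the cohomology sheaves of $C$ are constant on the open simplices. On each open simplex, $C$ is pulled back from $BG$, and so is annihilated by $e$. The skeleta therefore give a filtration of $C$ with at most $2\dim Z_a+1$ graded pieces, each annihilated by $e$. Thus $e^{2\dim Z_a+1}$ annihilates $C$, and $L_\Sigma(\alpha)$ is invertible.

Finally, if $\Sigma$ is nonempty then $[2]\simeq\mathrm{id}$ on the localized category, so we may replace $v$ by $I_a$. If $\Sigma$ is empty, both are zero.
\end{proof}

\begin{cor}\label{cor:coh}
There is an isomorphism
\[ \H^*_G(X;\phi_X)\inv\simeq\bigoplus_a\H^{*+I_a}(Z_a;\phi_{Z_a})\otimes\H^*(BG)\inv, \]
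and likewise with compact supports.
\end{cor}

\begin{proof}
By \cite[Thm.~A]{KR}, for every $\cF\in\D^G(X)$ the restriction map
\[ \H^*_G(X;\cF)\inv\to\H^*_G(Z;i^*\cF)\inv \]
is invertible, also with compact supports. Apply Theorem~\ref{thm:main}, and recall that $G$ acts trivially on $\phi_{Z_a}$.
\end{proof}

\subsection{Smith inequalities}

Let $\ell$ be an odd prime and $\Lambda=\F_\ell$. Let a finite $\ell$-group $\Gamma$ act on an oriented quasi-projective d-critical scheme $X$. Choose a central subgroup $G\subset\Gamma$ of order $\ell$. Then $\Gamma/G$ acts on the oriented d-critical scheme $X^G$. Continuing along a central series, we obtain an induced orientation of $X^\Gamma$.

\begin{cor}\label{cor:smith}
We have $\dim\H^*(X^\Gamma;\phi_{X^\Gamma})\le\dim\H^*(X;\phi_X)$, and likewise with compact supports.
\end{cor}

\begin{proof}
By induction we may assume that $\Gamma=G=\mu_\ell$. Then $\H^*(BG)\inv$ is the Tate cohomology $\widehat\H{}^*(G;\F_\ell)$, which has dimension one in every degree. So in each degree, the right-hand side of Corollary~\ref{cor:coh} has dimension $\dim\H^*(Z;\phi_Z)$.

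The left-hand side is the Tate cohomology of the bounded complex $R\Gamma(X;\phi_X)$. It is the abutment of a spectral sequence with terms $\widehat\H{}^j(G;\H^k(X;\phi_X))$, and each such term is a subquotient of $\H^k(X;\phi_X)$. So in each degree it has dimension at most $\dim\H^*(X;\phi_X)$. The argument with compact supports is the same.
\end{proof}

\begin{rem}\label{rem:equivor}
Suppose only that $\Gamma$ preserves $s$ and that $X$ is orientable. The isomorphism classes of orientations form a torsor under the finite $2$-group $\H^1(X;\mu_2)$, so one of them is fixed by $\Gamma$. The resulting extension of $\Gamma$ by $\H^0(X;\mu_2)$ splits, as the orders are coprime. Hence $X$ has an equivariant orientation.
\end{rem}

\subsection{The prime two}\label{ssec:two}

Now let $\Lambda=\F_2$. The signs that an orientation is designed to correct are then trivial, and the local sheaves of vanishing cycles glue without one. The scheme below is the standard non-orientable d-critical locus; compare \cite[\S2.5]{Joyce}.

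\begin{exam}\label{ex:two}
The critical locus of $xy^2$ on $\mathbf A^2$ is the line $y=0$ with an embedded point at the origin. Where $x\ne0$ it is smooth and its d-critical structure is zero. So it glues with $\operatorname{Spec}\C[x^{-1}]$ to a projective d-critical scheme $X$. The group $\mu_2$ acts by $y\mapsto-y$, with fixed locus the smooth curve $\mathbf P^1$. We claim that $\H^*(X;\phi_X)=0$.

Let $j$ be the inclusion of the complement of the origin, which is an affine line, and let $\delta$ be the skyscraper sheaf at the origin. We have $j^*\phi_X\simeq\Lambda[1]$. The Milnor fibre of $xy^2$ at the origin is $\C^\times$, so the stalk of $\phi_X$ there is $\Lambda$ in degree $0$. By self-duality the same holds for the costalk. We get exact triangles
\[ j_!\Lambda[1]\to\phi_X\to\delta,\qquad\delta\to\phi_X\to j_*\Lambda[1]. \]
The first shows that $\H^*(X;\phi_X)$ lies in degrees $0$ and $1$ and has Euler characteristic $0$. The second shows that it lies in degrees $-1$ and $0$. Hence it vanishes.

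Since $\H^*(\mathbf P^1;\Lambda)\neq0$, the Smith inequality fails. In particular $i^{!*}\phi_X$ is not isomorphic to a shift of $L_\Sigma\Lambda_{\mathbf P^1}$, although it is so locally.
\end{exam}

The proof of Theorem~\ref{thm:split} breaks down here because the Stiefel--Whitney classes on the fibres of $p$ need not extend over $X'$. A twisting by Stiefel--Whitney classes also appears for involutions in Floer theory; see \cite{SS,Large}.

\section{Smith theory on stacks}

In this section $\ell$ is an odd prime, $\Lambda=\F_\ell$, and d-critical structures are algebraic.

\subsection{The Tate construction}

Let $\pi:\cZ\times B\mu_\ell\to\cZ$ be the projection, and let $t\in\H^2(B\mu_\ell)$ be a generator. For a bounded complex $\cF$ on $\cZ\times B\mu_\ell$, set
\[ \cF^t=\varinjlim\,\bigl(\pi_*\cF\xrightarrow{t}\pi_*\cF[2]\xrightarrow{t}\cdots\bigr). \]
This is a module over the algebra $\Lambda^t$ of Tate cochains of $\mu_\ell$. The functor $(-)^t$ commutes with smooth pullback, kills complexes annihilated by a power of $t$, and sends $\pi^*\mathcal G$ to $\mathcal G\otimes\Lambda^t$.

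\subsection{Mapping stacks}

Let $K$ be a linear algebraic group and $X$ a quasi-projective $K$-scheme, and suppose that $\cX=[X/K]$ has an oriented d-critical structure. Then $X$ is an oriented d-critical scheme, equivariantly for $K$, and $\phi_\cX$ pulls back to $\phi_X[-\dim K]$ \cite[\S\S3--4]{BBBJ}. We have
\[ \mathrm{Map}(B\mu_\ell,\cX)=\coprod_\gamma\,[X^\gamma/C_\gamma], \]
where $\gamma:\mu_\ell\to K$ runs over the conjugacy classes of homomorphisms, and $C_\gamma$ is the centralizer. The morphism $\ev$ is induced by $C_\gamma\times\mu_\ell\to K$.

By \S\ref{ssec:fixed}, the oriented d-critical structure of $X^\gamma$ is $C_\gamma$-equivariant, so it descends to the quotient. Let $I$ be the parity of
\[ \dim T_zX-\dim T_zX^\gamma-\dim K+\dim C_\gamma. \]

\begin{thm}\label{thm:stack}
Let $\cZ$ be a connected component of $\mathrm{Map}(B\mu_\ell,\cX)$. There is an isomorphism of $\Lambda^t$-modules $\phi_\cZ[I]\otimes\Lambda^t\simeq(\ev^*\phi_\cX)^t$ in $\D(\cZ)$.
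\end{thm}

\begin{proof}
Write $\mathcal G=\phi_\cZ[I]$ and $\cF=\ev^*\phi_\cX$. A morphism $\mathcal G\to\cF^t$ extends uniquely to a $\Lambda^t$-linear morphism $\mathcal G\otimes\Lambda^t\to\cF^t$. Call it \emph{good} if this extension is invertible. We must find a good morphism.

Let $\cZ$ be a component of $[X^\gamma/C]$, where $C=C_\gamma$. Embed $C$ in $\mathrm{GL}_m$, and let $\mathrm{St}_n$ be the variety of injections $\C^m\to\C^{m+n}$. The quotient $X_n=(X\times\mathrm{St}_n)/C$ is a quasi-projective scheme, since $\mathrm{St}_n/C$ is quasi-projective and a linearized ample bundle on $X$ descends to a relatively ample one.

Let $\mu_\ell$ act on $X_n$ through $\gamma$ on the first factor. The morphism $[X_n/\mu_\ell]\to\cX$ is smooth, so $X_n$ is an equivariantly oriented d-critical scheme. Its fixed locus is $(X^\gamma\times\mathrm{St}_n)/C$. Let $q_n:Z_n\to\cZ$ be the part of this fixed locus over $\cZ$; it is a bundle with fibre $\mathrm{St}_n$. Both projections from $X\times\mathrm{St}_n$ are parameter maps, so the induced orientation of $Z_n$ is the pullback of that of $\cZ$.

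By \ref{D4} and Theorem~\ref{thm:main} applied to $X_n$, the set $\mathcal S_n$ of good morphisms $q_n^*\mathcal G\to q_n^*\cF^t$ is nonempty.

It is also finite. Indeed, the cone of $t$ on $\pi_*\cF$ is bounded, so the cone of $\pi_*\cF[2k]\to\cF^t$ lies in degrees tending to $-\infty$ as $k\to\infty$. Since $Z_n$ has finite cohomological dimension and $\mathcal G$ is bounded and constructible, we get
\[ \Hom(q_n^*\mathcal G,q_n^*\cF^t)\simeq\Hom(q_n^*\mathcal G,q_n^*\pi_*\cF[2k])\qquad(k\gg0). \]
The right-hand side is a finite-dimensional vector space over $\F_\ell$, by constructibility.

Restriction along $Z_n\to Z_{n+1}$ makes the $\mathcal S_n$ into an inverse system of nonempty finite sets, so their limit is nonempty. Since $\mathrm{St}_n$ is $2n$-connected, we have $\varinjlim q_{n\sharp}q_n^*\mathcal G\simeq\mathcal G$. By the Milnor sequence, the map
\[ \Hom(\mathcal G,\cF^t)\to\varprojlim\Hom(q_n^*\mathcal G,q_n^*\cF^t) \]
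is therefore surjective. Any lift of an element of $\varprojlim\mathcal S_n$ is good, because $q_n^*$ is conservative.
\end{proof}

\section{Floer cohomology of covers}\label{sec:floer}

\subsection{The invariant}

For a connected manifold $S$, write $R(S)$ for the variety of conjugacy classes of irreducible representations $\pi_1(S)\to\mathrm{SL}_2(\C)$. We recall the construction of \cite{AM}.

Let $Y=H_0\cup_SH_1$ be a Heegaard splitting of genus $g\ge3$. Then $M=R(S)$ is a smooth quasi-projective variety with Goldman's symplectic form $\omega$, and the $L_k=R(H_k)$ are smooth Lagrangians. Each $K_{L_k}$ has a square root, unique up to isomorphism \cite[\S2.3]{AM}.

By Bussi \cite{Bussi}, the intersection $L_0\cap L_1$ is an analytic d-critical locus with canonical bundle $K_{L_0}\otimes K_{L_1}$. Its charts $(U,F)$ come from local identifications $M\simeq T^*U$ in which $L_0$ is the zero section and $L_1$ is the graph of $dF$. It is oriented by $K_{L_0}^{1/2}\otimes K_{L_1}^{1/2}$, and $\mathrm{HP}^*(Y;\Lambda)$ is the cohomology of the resulting perverse sheaf. This does not depend on the splitting \cite[Thm.~1.1]{AM}.

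\subsection{The Smith inequality}

\begin{thm}\label{thm:floer}
Let $\ell$ be an odd prime, and let $\widetilde Y\to Y$ be a connected regular cover whose deck group is a finite $\ell$-group. Then $\dim\mathrm{HP}^*(Y;\F_\ell)\le\dim\mathrm{HP}^*(\widetilde Y;\F_\ell)$.
\end{thm}

\begin{proof}
By induction, we may assume that the deck group is $G=\mu_\ell$. Since $\pi_1(S)\to\pi_1(Y)$ is surjective, the splitting lifts to a Heegaard splitting of $\widetilde Y$. We mark the associated objects with tildes.

The group $G$ acts on $\widetilde M$, preserving the symplectic form and the Lagrangians. The square roots of the $K_{\widetilde L_k}$ are unique, so they can be made equivariant as in Remark~\ref{rem:equivor}. By Corollary~\ref{cor:smith}, it suffices to identify the Donaldson--Thomas sheaf of $(\widetilde L_0\cap\widetilde L_1)^G$ with that of $L_0\cap L_1$.

\emph{The fixed loci.} Let $\widetilde\pi\subset\pi$ be a normal subgroup of index $\ell$. An irreducible representation of $\pi$ in $\mathrm{SL}_2(\C)$ stays irreducible on $\widetilde\pi$. Otherwise $\widetilde\pi$ would fix one line, two lines or all lines, and in each case the cyclic group of odd order $\pi/\widetilde\pi$ would fix one of these.

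Conversely, an irreducible representation of $\widetilde\pi$ with $G$-invariant conjugacy class extends to a projective representation of $\pi$, by Schur's lemma. It then extends uniquely to $\mathrm{SL}_2(\C)$, because $\H^1(G;\mu_2)=\H^2(G;\mu_2)=0$. On tangent spaces we have
\[ \H^1(\widetilde\pi;\ad\rho)=\bigoplus_\chi\H^1(\pi;\ad\rho\otimes\chi), \]
where $\chi$ runs over the characters of $G$. Hence $\widetilde M^G=M$ and $\widetilde L_k^G=L_k$, and so $(\widetilde L_0\cap\widetilde L_1)^G=L_0\cap L_1$ as schemes. The symplectic form of $\widetilde M$ restricts to $\ell\omega$.

\emph{The d-critical structure.} Let $\rho\in L_0\cap L_1$. By an Euler characteristic count, every weight space of $T_\rho\widetilde L_k$ has dimension $3g-3$. So for $\chi\in\Sigma_+$ we can choose a common complement to the two Lagrangians in weight $\chi$, and take its annihilator in weight $-\chi$. Adding a common Lagrangian complement in weight $0$, we obtain an invariant Lagrangian subspace transverse to both.

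The equivariant Darboux--Weinstein theorem now gives an equivariant identification $\widetilde M\simeq T^*U$ near $\rho$, in which $\widetilde L_0$ is the zero section and $\widetilde L_1$ is the graph of $dF$ with $F$ invariant. On fixed loci, this is a chart $(U^G,F|_{U^G})$ of the same kind for $L_0,L_1\subset(M,\ell\omega)$. Thus the induced d-critical structure is Bussi's structure for $\ell\omega$. Rescaling $\omega$ by a positive real number rescales the functions $F$, and does not change the perverse sheaf.

\emph{The orientation.} Let $N_M$ and $N_k$ be the normal bundles of $M\subset\widetilde M$ and $L_k\subset\widetilde L_k$, and put $\delta=\det N_{M,+}$. We claim that $\delta$ has a square root on $M$.

The weight subbundles of $N_M$ have fibres $\H^1(S;\ad\rho\otimes\chi)$. Join $\chi$ to the trivial character by a path $\chi_\tau$ in $\Hom(\pi_1(S),\C^\times)$ which avoids the finitely many characters of order two. Along this path $\H^0(S;\ad\rho\otimes\chi_\tau)=0$, since $\rho\simeq\rho\otimes\chi_\tau$ forces $\chi_\tau^2=1$. By duality $\H^2$ vanishes too. So the groups $\H^1$ form a vector bundle on $M\times[0,1]$, and each weight subbundle is topologically isomorphic to $T_M$. Since $M$ is symplectic, $c_1(\delta)=0$. This proves the claim.

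As $\widetilde L_k$ is Lagrangian, $N_{k,-}\simeq(N_{M,+}/N_{k,+})^\vee$, and so $\det N_k\simeq(\det N_{k,+})^{\otimes2}\otimes\delta^{-1}$. Therefore
\[ K_{\widetilde L_k}^{1/2}|_{L_k}\otimes\det N_{k,+}\otimes\delta^{-1/2} \]
is a square root of $K_{L_k}$. By uniqueness, it is the one used to define $\mathrm{HP}^*(Y)$.

In the charts above, the complex $[N_{0,+}\oplus N_{1,+}\to N_{M,+}]$ is quasi-isomorphic to the complex $H_U$ in the proof of Proposition~\ref{prop:D}. Hence
\[ D^{-1}\simeq\det N_{0,+}\otimes\det N_{1,+}\otimes\delta^{-1}, \]
and the product of the two square roots is $K_{\widetilde L_0}^{1/2}\otimes K_{\widetilde L_1}^{1/2}\otimes D^{-1}$. This is the line bundle of Definition~\ref{defn:induced}.

It remains to compare the two identifications of its square with the canonical bundle. In each chart, both agree with the tautological one up to a constant. They therefore differ by a locally constant unit, which has a square root. So the two orientations are isomorphic.
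\end{proof}

\end{document}
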